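# Open-loop Nash equilibria of ergodic $N$-player games and their mean field limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do open-loop Nash equilibria of games with long-run average costs converge to solutions of the mean field game as the number of players grows? We answer this question for the standard model on the torus with an arbitrary continuous coupling. Equilibria that are symmetric, or uniform in the time horizon, do converge, and no monotonicity is needed. General equilibria do not, and we identify the set of their limits. It consists of the population behaviors whose cost does not exceed the optimal cost of one player whose noise the population observes. Under a non-degeneracy condition, every such behavior is a limit of exact Nash equilibria. Convergence to the mean field game then fails even for smooth, strictly monotone couplings, although no player can react to a deviation.

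**2020 AMS subject classifications:** 49N80, 60K35, 91A15, 91A16, 93E20

**Key words and phrases:** Nash equilibrium; mean field game; ergodic cost; open-loop strategy; occupation measure; folk theorem

## 1 Introduction

Mean field games were proposed by Lasry and Lions (2006, 2007) and by Huang, Malhamé and Caines (2006) as approximations of games with many similar, weakly interacting players. In the first model of Lasry and Lions, each player minimizes a long-run average cost. The convergence problem asks whether the Nash equilibria of such games approach solutions of the mean field game when the number $N$ of players grows.

Over a finite horizon, the answer is positive under general assumptions. See Fischer (2017) and Lacker (2016) for open-loop strategies, and Cardaliaguet et al. (2019) and Lacker (2020) for closed-loop strategies. Less is known for ergodic costs. The results of Lasry and Lions (2007), Feleqi (2013), Bardi and Priuli (2014) and Arapostathis et al. (2017) concern equilibria in which each player uses only his own state, so that the states are independent. For closed-loop strategies with memory, Cardaliaguet and Rainer (2020) showed that convergence fails, because deviations can be detected and punished. There remains the case of open-loop strategies with full information, where punishment is impossible. Tangpi and Zhang (2026) recently studied it for convex, displacement monotone games. We discuss their work near the end of this section.

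Here, we solve the open-loop problem for the basic ergodic model. The state of player $i$ lies in the $d$-dimensional torus and evolves according to
$$dX^i_t=\alpha^i_t\,dt+dW^i_t .$$
The $W^i$ are independent Wiener processes, and the control $\alpha^i$ may depend on the past of all of them. With $\mu^N_t$ the empirical measure of the states, player $i$ minimizes
$$J_i=\limsup_{T\to\infty}\frac1T\,\mathbf E\int_0^T\Big(\tfrac12|\alpha^i_t|^2+F(X^i_t,\mu^N_t)\Big)dt. \tag{1.1}$$
The coupling $F$ is only assumed to be continuous. The limit proposed by Lasry and Lions is the stationary system
$$-\tfrac12\Delta u+\tfrac12|\nabla u|^2+\bar\lambda=F(x,\bar m),\qquad \bar m=\frac{e^{-2u}}{\int e^{-2u}\,dx}. \tag{1.2}$$

To describe the actual limits, consider a continuum of players who use a common strategy and observe public signals. Let $m_t$ be their random distribution and $c$ their long-run cost. Add one further player, the *exposed player*, whose driving noise is one of the public signals. Let $v$ be his optimal long-run cost against $(m_t)$. If the population ignores his noise, then $v\le c$, and $c=v$ defines a *mean field equilibrium*. If the population uses his noise, then $v$ may exceed $c$. We call its strategy *sustainable* if $c\le v$. A sustainable strategy need not be optimal for those who use it.

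We record an equilibrium through its cost and the time-averaged law of its empirical measure. The results are as follows.

1. Limits of symmetric, or of uniform, approximate Nash equilibria are mean field equilibria. Every mean field equilibrium is a limit of uniform approximate equilibria; see Theorem 5.2.

2. The limits of arbitrary approximate Nash equilibria are exactly the sustainable strategies. If one strategy has $c<v$, then every sustainable strategy is a limit of exact Nash equilibria; see Theorem 5.1.

3. A strategy with $c<v$ exists whenever a perturbation of the population can exert a nonzero mean force on a typical player. For instance, let $F(x,m)=U(x)+\Phi*m(x)$ be smooth and strictly monotone. Then all equilibria converge to the solution of (1.2) if and only if $U$ is constant; see Corollary 5.3.

In Point 2, the cost that is recorded is the highest cost among the players. We do not describe how costs can be distributed among the players of an asymmetric equilibrium.

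The mechanism behind Points 2 and 3 is the following. The players take turns, over rapidly growing time intervals, in being exposed. The others move in response to the noise of the exposed player. A response of size $\delta$ raises his cost by order $\delta$, but their own by only $o(\delta)$. The upper limit in (1.1) is therefore attained during a player's own turns, and in those he plays optimally. He gains nothing by improving on the other intervals.

For Point 1, we turn a nearly optimal control of the limit problem into a deviation for a single player, as Fischer (2017) and Lacker (2016) do. Their compactness arguments apply to a fixed horizon. Here the horizon tends to infinity before $N$ does, so we use estimates for Fokker–Planck equations that are uniform in time.

Tangpi and Zhang (2026) construct canonical equilibria for displacement monotone games and give convergence rates for them. The device of taking turns is theirs (Example 5.3 there). They also show that it destroys convergence if the upper limit in (1.1) is replaced by a lower limit. For the upper limit, their Theorem 1.3 states that every Nash equilibrium comes close to the mean field equilibrium along some sequence of horizons. The dependence on the exposed player's noise used here leads to the opposite conclusion. Since their state space differs from ours, Appendix B gives a linear-quadratic example within their assumptions. It contradicts that theorem as stated in their preprint. It does not concern their results on canonical equilibria.

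Section 2 fixes notation and collects facts about one controlled diffusion. Section 3 defines the $N$-player games and constructs equilibria by taking turns. Section 4 introduces the limit objects and produces strategies with $c<v$. The main results are stated and proved in Section 5.

## 2 Preliminaries and assumptions

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, with the flat distance $|x-y|$. Write $\{z\}$ for the representative of $z$ modulo $\mathbb Z^d$ in $[-\frac12,\frac12)^d$. Let $\mathcal P$ be the space of probability measures on $\mathbb T$, with the 1-Wasserstein metric $\mathrm d$. Let $\mathcal Q$ be the space of probability measures on $\mathcal P$, with the 1-Wasserstein metric $\mathrm D$. Both spaces are compact, and $\mathrm D$ is convex. Our only standing assumption is:

**(A)** $F:\mathbb T\times\mathcal P\to[0,K]$ is continuous.

Nonnegativity can always be achieved by adding a constant. Fix a concave, nondecreasing modulus of continuity $\varpi$ such that
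$$|F(x,m)-F(x',m')|\le\varpi\big(|x-x'|+\mathrm d(m,m')\big).$$

A *basis* is a probability space with at most countably many independent $d$-dimensional Wiener processes, called noises, and the augmented filtration they generate. A *control* is a progressively measurable $\mathbb R^d$-valued process $\beta$ with $\mathbf E\int_0^T|\beta_t|^2dt<\infty$ for all $T$. A functional of the noises is *restarted at $s$* by evaluating it at time $t-s$ on the increments of the noises after $s$.

Distinguish one noise $B$. Let $f_t(x)\in[0,K]$ be a *cost field*, that is, a progressively measurable random function which is continuous in $x$. Set $Y^\beta_t=\int_0^t\beta_s\,ds+B_t\in\mathbb T$ and
$$\mathcal C_f(s,t;\beta)=\mathbf E\int_s^t\Big(\tfrac12|\beta_\tau|^2+f_\tau(Y^\beta_\tau)\Big)d\tau,\qquad \mathcal V_f(T)=\inf_\beta\mathcal C_f(0,T;\beta)\le KT. \tag{2.1}$$

Let $Y$ be a trajectory driven by $B$ with control $\beta$ from time $s$ on. A player with noise $B$ who is at $y$ at time $s$ *joins* $Y$ by using the control $\beta+\{Y_s-y\}\mathbf 1_{[s,s+1]}$. His state equals $Y$ from time $s+1$ on. If the cost of $Y$ on $[s,t]$ is $\Gamma$, then by the Cauchy–Schwarz inequality the two costs on $[s,t]$ differ by at most
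$$(K+d)(1+\sqrt\Gamma). \tag{2.2}$$
This remains true if they are computed with fields that differ on $[s,s+1]$. We write $r(T)$ for any bound of the form $C(1+\sqrt T)$, where $C$ depends only on $K$, $d$ and a bound on the costs per unit time.

**Lemma 2.1.**

(i) *Adding independent noises to the basis does not change $\mathcal V_f$. Moreover, $|\mathcal V_f(T)-\mathcal V_g(T)|\le\mathbf E\int_0^T\|f_t-g_t\|_\infty dt$.*

(ii) *Suppose that on $[s+1,s+T]$ the field $f$ equals a field $g$ restarted at $s$, with the same distinguished noise. Then every control satisfies $\mathcal C_f(s,s+T;\beta)\ge\mathcal V_g(T)-r(T)$. Any control given up to time $s$ can be continued so that $\mathcal C_f(s,s+T;\beta)\le\mathcal V_g(T)+r(T)$.*

(iii) *There is a control $\beta^*$ such that $\mathcal C_f(0,T;\beta^*)\le\mathcal V_f(T)+r(T)$ for all $T$.*

*Proof.* (i) Freezing the added noises turns a control on the larger basis into a control on the smaller one. Fubini's theorem gives the first claim, and the second is clear.

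(ii) For the upper bound, join a restarted trajectory whose cost for $g$ is within $1$ of optimal. For the lower bound we may assume $\mathcal C_f(s,s+T;\beta)\le KT$. Let an auxiliary player start from the origin at time $s$ and join $Y^\beta$. By (2.2), his cost for the restarted $g$ is at most $\mathcal C_f(s,s+T;\beta)+r(T)$. Freeze the past up to $s$ and the noises not used by $g$. His control then becomes a control for $g$.

(iii) Let $T_k=2^k$, and let $\beta^k$ be within $1$ of optimal for the horizon $T_k$. For $t\le T_k$, compare $\beta^k$ with a control that is within $1$ of optimal for the horizon $t$ and then joins $Y^{\beta^k}$. This gives $\mathcal C_f(0,t;\beta^k)\le\mathcal V_f(t)+r(T_k)$. Hence
$$\mathcal C_f(T_{k-1},t;\beta^k)\le\mathcal V_f(t)-\mathcal V_f(T_{k-1})+r(T_k),\qquad t\in[T_{k-1},T_k].$$
Let $\beta^*$ equal $\beta^0$ on $[0,1]$ and join $Y^{\beta^k}$ at time $T_{k-1}$ for each $k\ge1$. The bounds telescope, and the errors form a geometric sum. ∎

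**Lemma 2.2.** *For every control $\beta$ and $h>0$, there is a control $\beta^h$ with $|\beta^h|\le\sqrt d/(2h)$ such that, for all $T$,*
$$\int_0^T|\beta^h_t|^2dt\le\int_0^T|\beta_t|^2dt,\qquad \int_0^T|Y^{\beta^h}_t-Y^\beta_t|\,dt\le2h\int_0^T|\beta_t|\,dt.$$

*Proof.* Set $\beta^h=0$ on $[0,h)$. On $[lh,(l+1)h)$, $l\ge1$, set $\beta^h=h^{-1}\{\int_{(l-1)h}^{lh}\beta_s\,ds\}$. The first inequality follows from $|\{z\}|\le|z|$ and Jensen's inequality. Modulo $\mathbb Z^d$, we have $\int_0^{(l+1)h}\beta^h=\int_0^{lh}\beta$. Therefore $|Y^{\beta^h}_t-Y^\beta_t|\le\int_{(t-2h)^+}^t|\beta_s|\,ds$, which gives the second inequality. ∎

We will smooth densities and fluxes together, as in Ambrosio et al. (2008, Section 8.1). Let $p_\delta$ be the density of $B_\delta$ on $\mathbb T$. Let $\langle\cdot\rangle$ denote an average over pairs $(Y,\beta)\in\mathbb T\times\mathbb R^d$ with $|\beta|\le R$. Put
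$$\rho(x)=\langle p_\delta(x-Y)\rangle,\qquad b(x)=\frac{\langle\beta\,p_\delta(x-Y)\rangle}{\rho(x)}. \tag{2.3}$$
Since $p_\delta$ is smooth and positive, and by Jensen's inequality,
$$\|b\|_{C^{d+2}}\le\Lambda(R,\delta),\qquad\int|b|^2d\rho\le\langle|\beta|^2\rangle,\qquad\mathrm d\big(\rho,\langle\delta_Y\rangle\big)\le\sqrt{d\delta}. \tag{2.4}$$

Let $\|\cdot\|_*$ be the norm of $H^{-(d+2)}(\mathbb T)$. On the compact set $\mathcal P$ it is uniformly equivalent to $\mathrm d$. Consider $\mathcal P$-valued continuous adapted solutions of
$$d\rho_t=\Big(\tfrac12\Delta\rho_t-\operatorname{div}(b_t\rho_t)\Big)dt+dM_t. \tag{2.5}$$
Here $M$ is a continuous $H^{-(d+2)}$-valued martingale. We say that it has *size at most* $\theta$ if the trace of its quadratic variation grows at rate at most $\theta$. For the empirical measure of $N$ controlled trajectories with independent noises, the martingale in Itô's formula has size at most $C_d/N$. Convolution with $p_\delta$ does not increase the size.

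**Lemma 2.3.** *Given $\Lambda,\epsilon>0$, there are $\theta,t_0>0$ with the following property. Let $b$ be progressively measurable with $\|b_t\|_{C^{d+2}}\le\Lambda$. Let $\rho$ solve (2.5) with a martingale of size at most $\theta$, and let $m$ solve (2.5) with $M=0$. Then, whatever the initial conditions,*
$$\mathbf E\|\rho_t-m_t\|_*\le\epsilon\qquad\text{for all }t\ge t_0.$$
*Two solutions with $M=0$ approach each other exponentially fast in total variation, at a rate depending only on $\Lambda$ and $d$.*

The proof is given in Appendix A.

## 3 Ergodic $N$-player games

Take a basis with noises $W^1,\dots,W^N$. A *strategy vector* $\boldsymbol\alpha=(\alpha^1,\dots,\alpha^N)$ is a vector of controls. Set
$$X^i_t=\int_0^t\alpha^i_s\,ds+W^i_t\in\mathbb T,\qquad\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.$$
Starting at the origin is only a normalization. Other deterministic initial states can be corrected during the first unit of time, which affects no long-run quantity. Define
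$$C_i(T;\boldsymbol\alpha)=\mathbf E\int_0^T\Big(\tfrac12|\alpha^i_t|^2+F(X^i_t,\mu^N_t)\Big)dt,\qquad J_i(\boldsymbol\alpha)=\limsup_{T\to\infty}\frac{C_i(T;\boldsymbol\alpha)}T.$$
The normalized occupation measure of the population is
$$\Pi_T(\boldsymbol\alpha)=\frac1T\int_0^T\operatorname{Law}(\mu^N_t)\,dt\in\mathcal Q.$$
Let $[\boldsymbol\alpha^{-i},\beta]$ be the vector with $\alpha^i$ replaced by $\beta$, the other control processes being unchanged.

**Definition 3.1.** A strategy vector is an *$\epsilon$-Nash equilibrium* if $J_i(\boldsymbol\alpha)\le J_i([\boldsymbol\alpha^{-i},\beta])+\epsilon$ for all $i$ and $\beta$. For $\epsilon=0$ it is a *Nash equilibrium*. It is a *uniform $\epsilon$-Nash equilibrium* if, for all $i$ and $\beta$,
$$J_i(\boldsymbol\alpha)\le\liminf_{T\to\infty}\frac{C_i(T;[\boldsymbol\alpha^{-i},\beta])}T+\epsilon.$$
It is *symmetric* if the family $(\alpha^i,W^i)_{i\le N}$ is exchangeable.

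Uniformity is the usual requirement in repeated games that an equilibrium be approximately valid for all long horizons; cf. Sorin (1992).

Let $V_i(T;\boldsymbol\alpha)=\inf_\beta C_i(T;[\boldsymbol\alpha^{-i},\beta])$. This is the value (2.1) for the noise $W^i$ and the field
$$f^i_t(x)=F\Big(x,\tfrac1N\delta_x+\tfrac1N\sum_{j\ne i}\delta_{X^j_t}\Big),\qquad\|f^i_t-F(\cdot,\mu^N_t)\|_\infty\le\varpi(\sqrt d/N). \tag{3.1}$$
By Lemma 2.1(iii), $\boldsymbol\alpha$ is an $\epsilon$-Nash equilibrium if and only if
$$J_i(\boldsymbol\alpha)\le\limsup_{T\to\infty}\frac{V_i(T;\boldsymbol\alpha)}T+\epsilon\qquad\text{for all }i. \tag{3.2}$$
Uniform $\epsilon$-Nash equilibria are characterized by (3.2) with the lower limit.

The next result shows that one optimizing player is enough to build an equilibrium, provided that nobody is worse off than he is.

**Proposition 3.1.** *Let $\boldsymbol\alpha$ be a strategy vector, and set $\lambda=\limsup_TV_1(T;\boldsymbol\alpha)/T$. Suppose that $J_j(\boldsymbol\alpha)\le\lambda+\epsilon$ for all $j$, where $\epsilon\ge0$. Then there is an $\epsilon$-Nash equilibrium $\boldsymbol\alpha^*$ with $\lambda\le J_j(\boldsymbol\alpha^*)\le\lambda+\epsilon$ for all $j$. For every $\Pi\in\mathcal Q$, it satisfies*
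$$\limsup_T\mathrm D(\Pi_T(\boldsymbol\alpha^*),\Pi)\le\limsup_T\mathrm D(\Pi_T(\boldsymbol\alpha),\Pi).$$

*Proof.* Choose lengths $L_k\ge1$ with $V_1(L_k;\boldsymbol\alpha)/L_k\to\lambda$ and $T_{k-1}/L_k\to0$, where $T_k=L_1+\dots+L_k$. Then $k/T_{k-1}\to0$. On $[T_{k-1},T_k]$, assign role $j$ to player $j+k$ modulo $N$, and relabel the noises accordingly. Each player joins the trajectory of his role under $\boldsymbol\alpha$, restarted at $T_{k-1}$. This defines $\boldsymbol\alpha^*$.

Let $\eta>0$. There is a constant $A$ such that $C_j(t;\boldsymbol\alpha)\le(\lambda+\epsilon+\eta)t+A$ for all $t$ and $j$. By (2.2), every player pays at most $(\lambda+\epsilon+2\eta)t+A'$ during the first $t$ time units of any turn, for another constant $A'$. Thus
$$C_j(T;\boldsymbol\alpha^*)\le(\lambda+\epsilon+2\eta)T+kA',\qquad T\in[T_{k-1},T_k].$$
It follows that $J_j(\boldsymbol\alpha^*)\le\lambda+\epsilon$.

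Player $i$ has role $1$ for infinitely many $k$. For those $k$, his cost field on $[T_{k-1}+1,T_k]$ is the restarted field $f^1$ of $\boldsymbol\alpha$. Since costs are nonnegative, Lemma 2.1(ii) gives
$$C_i(T_k;[\boldsymbol\alpha^{*,-i},\beta])\ge V_1(L_k;\boldsymbol\alpha)-r(L_k)$$
for every $\beta$. Hence every control of player $i$, including $\alpha^{*,i}$, has long-run cost at least $\lambda$. This proves the equilibrium property and the bounds on the costs.

Finally, apart from one unit of time per turn, $\Pi_T(\boldsymbol\alpha^*)$ is a convex combination of measures $\Pi_t(\boldsymbol\alpha)$, weighted by the times $t$ spent in the turns. The last claim follows from the convexity of $\mathrm D$. ∎

## 4 Ergodic mean field games

Take a basis with public noises $B^0,B^1,\dots$ and one private noise $W$. A *population strategy* is a control $\alpha$ that depends on finitely many noises on each bounded time interval. Set
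$$X_t=\int_0^t\alpha_s\,ds+W_t,\qquad m_t=\operatorname{Law}(X_t\mid B^0,B^1,\dots).$$
The flow $m$ is adapted, because it is obtained by integrating out $W$. Define
$$c(T)=\frac1T\,\mathbf E\int_0^T\Big(\tfrac12|\alpha_t|^2+F(X_t,m_t)\Big)dt,\qquad v(T)=\frac{\mathcal V_f(T)}T,\qquad\Pi(T)=\frac1T\int_0^T\operatorname{Law}(m_t)\,dt.$$
In $v(T)$, the field is $f_t=F(\cdot,m_t)$ and the distinguished noise is $B^0$.

The strategy is *regular* if these three quantities converge, as $T\to\infty$, to a triple $(c,v,\Pi)$ with $c<\infty$. It is *anonymous* if it does not depend on $B^0$. In that case $v(T)\le c(T)$, since the exposed player can use $\alpha$ with $B^0$ in place of $W$.

**Definition 4.1.** A regular strategy is *sustainable* if $c\le v$. It is a *mean field equilibrium* if it is anonymous and $c=v$. We denote by $\mathcal S$ and $\mathcal E$ the sets of pairs $(v,\Pi)$ arising from sustainable strategies and from mean field equilibria, respectively.

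Thus, in a mean field equilibrium, the representative player is optimal against his own conditional law given the public signals. Clearly $\mathcal E\subset\mathcal S\subset[0,K]\times\mathcal Q$.

**Lemma 4.1.** *Let $\alpha^k$ be population strategies and let $L_k\to\infty$. Suppose that their triples at the horizons $L_k$ converge to $(c,v,\Pi)$, with $c<\infty$. Then some regular strategy has this triple, and it can be taken anonymous if all $\alpha^k$ are. The set of triples of regular strategies is closed and convex, and $\mathcal E$ and $\mathcal S$ are compact and convex.*

*Proof.* Choose integers $n_k$ with $n_kL_k\ge kL_{k+1}$. Concatenate $n_1$ pieces of length $L_1$, then $n_2$ pieces of length $L_2$, and so on. In a piece of length $L_k$, the representative player joins the restarted trajectory of $\alpha^k$. After one unit of time, his conditional law is the restarted flow of $\alpha^k$.

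By (2.2) and Lemma 2.1(ii), the piece contributes $L_kc^k(L_k)$ to the total cost and $L_kv^k(L_k)$ to the total value, both up to $r(L_k)$. Up to mass one, it contributes $L_k\Pi^k(L_k)$ to the unnormalized occupation measure. The current piece is a vanishing fraction of the elapsed time, so the three averages converge as claimed.

Closedness follows by choosing a sufficiently large horizon for each strategy in a sequence. For convexity, concatenate two regular strategies over lengths $\theta L$ and $(1-\theta)L$, let $L\to\infty$, and apply the first part. ∎

Let $(\bar\lambda,u,\bar m)$ be a smooth solution of (1.2). For any trajectory $Y$ with control $\beta$, Itô's formula gives
$$\mathbf E\int_0^T\Big(\tfrac12|\beta_t|^2+F(Y_t,\bar m)\Big)dt=\bar\lambda T+\frac12\,\mathbf E\int_0^T|\beta_t+\nabla u(Y_t)|^2dt+O(1), \tag{4.1}$$
where the remainder is bounded by $2\|u\|_\infty$. We call $F$ *strictly monotone* if
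$$\int\big(F(x,m)-F(x,m')\big)(m-m')(dx)>0\qquad\text{whenever }m\ne m'.$$

**Proposition 4.1.** *The pair $(\bar\lambda,\delta_{\bar m})$ belongs to $\mathcal E$. If $F$ is strictly monotone, it is the only element of $\mathcal E$.*

*Proof.* Under the feedback $-\nabla u$, the law of the state converges to $\bar m$ by Lemma 2.3. By (4.1), this strategy is a mean field equilibrium with cost $\bar\lambda$.

Now take any mean field equilibrium. Apply (4.1) to the representative player. Apply it also to an exposed player who uses the feedback $-\nabla u$, and whose state is therefore independent of $m$. We obtain
$$c\ge\bar\lambda+\iint\big(F(x,m)-F(x,\bar m)\big)\,m(dx)\,\Pi(dm),$$
$$v\le\bar\lambda+\iint\big(F(x,m)-F(x,\bar m)\big)\,\bar m(dx)\,\Pi(dm).$$
Since $c=v$, strict monotonicity forces $\Pi=\delta_{\bar m}$. Then $c=v=\bar\lambda$. ∎

To obtain strategies with $c<v$, we use the following non-degeneracy condition at $\bar m$.

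**(N)** There are $\psi\in C^\infty(\mathbb T)$ with $\int\psi\,dx=0$ and $g\in C^2(\mathbb T)$ such that, uniformly in $x$ as $s\to0$,
$$F(x,\bar m+s\psi)=F(x,\bar m)+s\,g(x)+o(s),\qquad\text{and}\qquad\int\nabla g\,d\bar m\ne0.$$

**Proposition 4.2.** *If a smooth solution of (1.2) satisfies (N), then there is a regular strategy with $c<v$, $v>\bar\lambda$ and $\Pi\ne\delta_{\bar m}$.*

*Proof.* Write $\int\nabla g\,d\bar m=G\,\mathsf n$, with $G>0$ and $|\mathsf n|=1$. For $h\in(0,1)$ and $l\ge1$, set
$$S_l=\operatorname{sign}\big(\mathsf n\cdot(B^0_{lh}-B^0_{(l-1)h})\big),\qquad\xi_t=S_l\sin^2(\pi t/h)\quad\text{for }t\in[lh,(l+1)h].$$
Set $\xi=0$ on $[0,h]$. This process is adapted, centered and continuously differentiable, with $|\xi|\le1$ and $|\dot\xi|\le\pi/h$. The proof has three steps.

**First step.** We show that a nearly optimal trajectory driven by $B^0$ remains correlated with $\xi$. Let $Y=Y^\beta$, let $T$ be a multiple of $h$, and put
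$$q^2=\frac1T\,\mathbf E\int_0^T|\beta_t+\nabla u(Y_t)|^2dt.$$
Constants in this step depend only on $d$, $u$ and $g$. Let $t\in[lh,(l+1)h]$, $\tau=(l-1)h$ and $e_l=\mathbf E\int_\tau^{\tau+2h}|\beta_s|\,ds$. Taylor's formula gives
$$g(Y_t)=g(Y_\tau)+\nabla g(Y_\tau)\cdot(B^0_t-B^0_\tau)+O\Big(|B^0_t-B^0_\tau|^2+\int_\tau^t|\beta_s|\,ds\Big).$$
Given the past up to $\tau$, the variable $S_l$ has mean zero, and $S_l(B^0_t-B^0_\tau)$ has mean $\sqrt{2h/\pi}\,\mathsf n$. Hence
$$\mathbf E[S_lg(Y_t)]=\sqrt{2h/\pi}\;\mathbf E[\partial_{\mathsf n}g(Y_\tau)]+O(h+e_l).$$
Moreover, $\mathbf E[\partial_{\mathsf n}g(Y_\tau)]$ differs from the average of $\mathbf E[\partial_{\mathsf n}g(Y_s)]$ over $s\in[\tau,\tau+h]$ by $O(\sqrt h+e_l)$. Summing over $l$, we find
$$\frac1T\,\mathbf E\int_0^T\xi_tg(Y_t)\,dt=\sqrt{\frac h{2\pi}}\;\frac1T\,\mathbf E\int_0^T\partial_{\mathsf n}g(Y_t)\,dt+O\big(h(1+q)+T^{-1}\big).$$
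The function $\partial_{\mathsf n}g-G$ is $C^1$ and has $\bar m$-mean zero. So the equation $\frac12\Delta\phi-\nabla u\cdot\nabla\phi=\partial_{\mathsf n}g-G$ has a $C^2$ solution. Itô's formula for $\phi(Y)$ shows that the time average of $\mathbf E[\partial_{\mathsf n}g(Y_t)]$ is $G+O(q+T^{-1})$. We may therefore fix $h$ so small that, for some $\gamma,C_1>0$ and all $\beta$,
$$\frac1T\,\mathbf E\int_0^T\xi_tg(Y_t)\,dt\ge\gamma-C_1(q+T^{-1}). \tag{4.2}$$

**Second step.** We construct the strategy. For small $\delta>0$, the density $\tilde m_t=\bar m+\delta\xi_t\psi$ is at least $\frac12\min\bar m$. Choose a smooth vector field $\Psi$ with $\operatorname{div}\Psi=\psi$, and set
$$a_t=\frac\delta{\tilde m_t}\Big(\xi_t\big(\tfrac12\nabla\psi+\psi\nabla u\big)-\dot\xi_t\Psi\Big),\qquad b_t=-\nabla u+a_t.$$
Then $|a|=O(\delta)$, and $\tilde m$ solves (2.5) with drift $b$ and $M=0$. Let the representative player use the feedback $b$. His conditional law $m$ solves the same equation. By Lemma 2.3, $m_t-\tilde m_t\to0$ in total variation, uniformly over the probability space.

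By (4.1), (N) and $\mathbf E\xi_t=0$,
$$\limsup_Tc(T)\le\bar\lambda+O(\delta^2)+\limsup_T\frac1T\,\mathbf E\int_0^T\!\!\int\delta\xi_tg\,d\tilde m_t\,dt+o(\delta)=\bar\lambda+o(\delta).$$

**Third step.** By (4.1), (N) and (4.2), the cost per unit time of any control of the exposed player is at least
$$\bar\lambda+\tfrac12q^2+\delta(\gamma-C_1q)-o(\delta)-\epsilon_T.$$
Here $\epsilon_T\to0$ as $T\to\infty$, and both error terms are independent of the control. Minimizing over $q$, we get $\liminf_Tv(T)\ge\bar\lambda+\gamma\delta-o(\delta)$ along multiples of $h$.

Fix $\delta$ small, choose such horizons along which the triple converges, and apply Lemma 4.1. The limit satisfies $v>\max(c,\bar\lambda)$. Its measure $\Pi$ is the law of $\bar m\pm\delta\sin^2(\pi\vartheta)\psi$, with a symmetric sign and $\vartheta$ uniform on $[0,1]$. So $\Pi\ne\delta_{\bar m}$. ∎

## 5 Limits of Nash equilibria

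We need three lemmas that relate the $N$-player games to population strategies. In the first two, it is essential that the threshold for $N$ does not depend on the horizon. Write
$$\bar C(T;\boldsymbol\alpha)=\frac1{NT}\sum_{i=1}^NC_i(T;\boldsymbol\alpha).$$

**Lemma 5.1.** *For every $\epsilon>0$, there are $N_0,T_0$ such that the following holds for $N\ge N_0$ and $T\ge T_0$. If $\bar C(T;\boldsymbol\alpha)\le K+2$, then there is a population strategy, with $W^1,\dots,W^N$ as its public noises, such that*
$$\frac1T\,\mathbf E\int_0^T\mathrm d(m_t,\mu^N_t)\,dt\le\epsilon,\qquad c(T)\le\bar C(T;\boldsymbol\alpha)+\epsilon.$$

*Proof.* Apply Lemma 2.2 to each $\alpha^i$. This gives bounded controls $\alpha^{i,h}$ and states $X^{i,h}$. Define $(\rho_t,b_t)$ by (2.3), averaging the pairs $(X^{i,h}_t,\alpha^{i,h}_t)$ over $i$. By Lemma 2.2 and (2.4),
$$\frac1T\,\mathbf E\int_0^T\mathrm d(\rho_t,\mu^N_t)\,dt\le2h\sqrt{2K+4}+\sqrt{d\delta},$$
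$$\mathbf E\int_0^T\!\!\int|b_t|^2d\rho_t\,dt\le\frac1N\sum_i\mathbf E\int_0^T|\alpha^i_t|^2dt.$$
Fix $h$ and $\delta$ small. Then $b$ is bounded in $C^{d+2}$ by a constant $\Lambda$ that is independent of $N$, $T$ and $\boldsymbol\alpha$. By Itô's formula, $\rho$ solves (2.5) with a martingale of size at most $C_d/N$.

Let the representative player use the feedback $b$, with an independent private noise. His conditional law $m$ solves (2.5) with $M=0$. By Lemma 2.3, the time average of $\mathbf E\|m_t-\rho_t\|_*$ is as small as we wish once $N$ and $T$ are large. This proves the first bound. The second follows because
$$\Big|\int|b_t|^2d(m_t-\rho_t)\Big|\le C_d\Lambda^2\|m_t-\rho_t\|_*$$
and because $m\mapsto\int F(x,m)\,m(dx)$ is uniformly continuous. ∎

The next lemma says that an environment built from $N$ noises can be harmful to only a few of their owners.

**Lemma 5.2.** *For every $\epsilon>0$, there are $N_0,T_0$ such that the following holds for $N\ge N_0$ and $T\ge T_0$. Let $m$ be a progressively measurable $\mathcal P$-valued process on the basis $W^1,\dots,W^N$, and let $f_t=F(\cdot,m_t)$. Let $\mathcal V^i_f$ be the value (2.1) for the noise $W^i$. Let $\mathcal V^0_f$ be the value for an additional independent noise $B^0$. Then*
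$$\frac1N\sum_{i=1}^N\mathcal V^i_f(T)\le\mathcal V^0_f(T)+\epsilon T.$$

*Proof.* Let $\beta$ be within $1$ of optimal for $\mathcal V^0_f(T)$, where $T\ge1$. Define $(\rho_t,b_t)$ by (2.3), averaging $(Y^{\beta^h}_t,\beta^h_t)$ over $B^0$ with $W^1,\dots,W^N$ frozen. These processes are adapted to $W^1,\dots,W^N$, and $\rho$ solves (2.5) with $M=0$. By Lemma 2.2 and (2.4),
$$\mathbf E\int_0^T\!\!\int\Big(\tfrac12|b_t|^2+f_t\Big)d\rho_t\,dt\le\mathcal V^0_f(T)+1+T\,\varpi\big(2h\sqrt{2K+2}+\sqrt{d\delta}\big). \tag{5.1}$$
Fix $h$ and $\delta$ small. For each $i$, let $Y^i$ solve $dY^i_t=b_t(Y^i_t)\,dt+dW^i_t$ with $Y^i_0=0$. The process $b_t(Y^i_t)$ is an admissible control for $\mathcal V^i_f$. The average of the $N$ resulting costs is the left side of (5.1), with $\rho$ replaced by the empirical measure $\nu$ of the $Y^i$.

The process $\nu$ solves (2.5) with the same drift and a martingale of size at most $C_d/N$. No independence between $b$ and the noises is needed for this. The functions $\frac12|b_t|^2+f_t$ are uniformly bounded and equicontinuous. Lemma 2.3 therefore shows that the replacement changes the left side of (5.1) by an arbitrarily small multiple of $T$, once $N$ and $T$ are large. ∎

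**Lemma 5.3.** *Let a regular strategy have the triple $(c,v,\Pi)$, and let $\eta>0$. For all large $N$, there is a strategy vector $\boldsymbol\alpha$ with $\limsup_T\mathrm D(\Pi_T(\boldsymbol\alpha),\Pi)\le\eta$ and the following property.*

(i) *We have $J_j(\boldsymbol\alpha)\le c+\eta$ for $j\ge2$, and all limit points of $V_1(T;\boldsymbol\alpha)/T$ lie in $[v-\eta,v+\eta]$.*

(ii) *If the strategy is anonymous, one can instead obtain $J_j(\boldsymbol\alpha)\le c+\eta$ and $\liminf_TV_j(T;\boldsymbol\alpha)/T\ge v-\eta$ for every $j$.*

*Proof.* Choose $L$ so large that the triple at the horizon $L$ is close to $(c,v,\Pi)$ and $r(L)/L$ is small. On $[0,L]$ the strategy depends only on $B^0,\dots,B^n$ and $W$, for some $n$. Divide time into blocks of length $L$.

(i) In every block, the increments of $W^1$ serve as $B^0$. Those of $n$ other players, the signallers, serve as $B^1,\dots,B^n$. These $n+1$ players use the zero control. Rotate the signallers cyclically, so that each $j\ge2$ is a signaller in a fraction $n/(N-1)$ of the blocks. Every remaining player joins the restarted trajectory of the population strategy, with his own noise as $W$.

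After the first time unit of a block, the states of the remaining players are conditionally independent given the signals. Their common conditional law is the restarted $m_t$. The law of large numbers is uniform over the compact set $\mathcal P$. Thus the expected distance between $\mu^N$ and the restarted flow is at most some $\eta_N\to0$. This gives the assertion on $\Pi_T$.

In a block, a signaller pays at most $KL$. Each remaining player pays at most $Lc(L)+L\varpi(\eta_N)+r(L)$. This gives the bound on $J_j$.

Finally, replace $f^1$ on each block by the restarted field $F(\cdot,m_t)$. By (3.1) and Lemma 2.1(i), the value per unit time changes asymptotically by at most $K/L+\varpi(\eta_N+\sqrt d/N)$. By Lemma 2.1(ii), each block then contributes $Lv(L)$ to the value, up to $r(L)$.

(ii) Use the same construction without a special role for player 1, and rotate the signallers among all players. If $j$ is not a signaller in a block, the restarted flow does not use $W^j$. So $W^j$ can serve as $B^0$ in the lower bound of Lemma 2.1(ii). In the other blocks, a fraction $n/N$ of all, his cost is nonnegative. ∎

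We can now state the main results. Distances in $\mathbb R\times\mathcal Q$ are taken in the sum metric.

**Theorem 5.1.** *Assume (A).*

(i) *Let $\boldsymbol\alpha^N$ be $\epsilon_N$-Nash equilibria with $\epsilon_N\to0$, and set $\lambda_N=\max_iJ_i(\boldsymbol\alpha^N)$. Then*
$$\lim_{N\to\infty}\ \liminf_{T\to\infty}\ \operatorname{dist}\Big(\big(\lambda_N,\Pi_T(\boldsymbol\alpha^N)\big),\mathcal S\Big)=0.$$

(ii) *For every $(\lambda,\Pi)\in\mathcal S$, there are $\epsilon_N$-Nash equilibria $\boldsymbol\alpha^N$ with $\epsilon_N\to0$ such that*
$$\max_i|J_i(\boldsymbol\alpha^N)-\lambda|+\limsup_{T\to\infty}\mathrm D\big(\Pi_T(\boldsymbol\alpha^N),\Pi\big)\longrightarrow0\qquad\text{as }N\to\infty. \tag{5.2}$$

(iii) *If some regular strategy has $c<v$, then in (ii) one can take exact Nash equilibria for all large $N$, with the same cost for all players.*

**Theorem 5.2.** *Assume (A).*

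(i) *Let $\boldsymbol\alpha^N$ be symmetric $\epsilon_N$-Nash equilibria with $\epsilon_N\to0$, and set $\lambda_N=\frac1N\sum_iJ_i(\boldsymbol\alpha^N)$. Then*
$$\lim_{N\to\infty}\ \liminf_{T\to\infty}\ \operatorname{dist}\Big(\big(\lambda_N,\Pi_T(\boldsymbol\alpha^N)\big),\mathcal E\Big)=0.$$
*For uniform $\epsilon_N$-Nash equilibria, symmetric or not, the same holds with the upper limit in $T$.*

(ii) *For every $(\lambda,\Pi)\in\mathcal E$, there are uniform $\epsilon_N$-Nash equilibria with $\epsilon_N\to0$ that satisfy (5.2).*

The lower limit in $T$ appears because (1.1) places no constraint on stretches of time during which all players pay less than their long-run costs. The equilibria in (5.2) have the prescribed behavior along every sequence of horizons. Before proving the theorems, we draw the consequences for monotone games.

**Corollary 5.3.** *Let $F(x,m)=U(x)+\Phi*m(x)$, where $U$ and $\Phi$ are smooth, $\Phi$ is even, and all Fourier coefficients of $\Phi$ are positive. Let $(\bar\lambda,u,\bar m)$ solve (1.2). Symmetric and uniform equilibria converge to $(\bar\lambda,\delta_{\bar m})$ in the sense of Theorem 5.2(i). Moreover:*

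(i) *If $U$ is constant, all approximate Nash equilibria converge to $(\bar\lambda,\delta_{\bar m})$ in the sense of Theorem 5.1(i).*

(ii) *If $U$ is not constant, there are $\lambda>\bar\lambda$, $\Pi\ne\delta_{\bar m}$ and, for all large $N$, exact Nash equilibria satisfying (5.2). Every number in $[\bar\lambda,\lambda]$ is a limit of costs of exact Nash equilibria.*

*Proof.* The coupling is strictly monotone, and (1.2) has a smooth solution (Lasry and Lions, 2007). The first claim follows from Proposition 4.1 and Theorem 5.2.

(i) Take a sustainable strategy. The exposed player can join $x+B^0$ at bounded cost, for any fixed $x$. Averaging over $x$ gives $v\le U+\hat\Phi(0)=\bar\lambda$. On the other hand,
$$c\ge\bar\lambda+\int\sum_{k\ne0}\hat\Phi(k)|\hat m(k)|^2\,\Pi(dm).$$
Thus $c=v=\bar\lambda$, and $\Pi$ is concentrated on Lebesgue measure, which is $\bar m$. So $\mathcal S$ is a single point.

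(ii) If $\bar m$ were constant, then (1.2) would force $U$ to be constant. Hence $\psi=\partial_j\bar m$ is nonzero for some $j$. For $g=\Phi*\psi$, we have
$$\int\partial_jg\,d\bar m=-\int(\Phi*\psi)\,\psi\,dx<0.$$
So (N) holds. Now apply Proposition 4.2, the convexity of $\mathcal S$ and Theorem 5.1(iii). ∎

*Proof of Theorem 5.1.* The proof has three steps.

**First step.** We prove (i). By (3.2), $\lambda_N\le K+\epsilon_N$. Let $i=i_N$ be a player with cost $\lambda_N$. By (3.2) and $V_i\le C_i$, there are arbitrarily large $T$ such that
$$\Big|\frac{V_i(T;\boldsymbol\alpha^N)}T-\lambda_N\Big|\le\epsilon_N+\frac1N,\qquad\bar C(T;\boldsymbol\alpha^N)\le\lambda_N+\frac1N. \tag{5.3}$$
Suppose that (i) fails. Then, along a subsequence, there are horizons $T_N\ge N$ that satisfy (5.3) and for which $(\lambda_N,\Pi_{T_N}(\boldsymbol\alpha^N))$ stays at a fixed positive distance from $\mathcal S$.

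Apply Lemma 5.1 with an accuracy that tends to zero with $N$, and take $W^i$ as $B^0$. By (3.1) and Lemma 2.1(i), the resulting population strategies satisfy
$$c^N(T_N)\le\lambda_N+o(1),\qquad v^N(T_N)=\lambda_N+o(1),\qquad\mathrm D\big(\Pi^N(T_N),\Pi_{T_N}(\boldsymbol\alpha^N)\big)\to0.$$
Along a further subsequence, their triples converge to a triple with $c\le v$. By Lemma 4.1, it belongs to a sustainable strategy. This is a contradiction.

**Second step.** Take a sustainable strategy with triple $(c,v,\Pi)$, and let $\eta>0$. In the strategy vector of Lemma 5.3(i), replace the control of player 1 by the control $\beta^*$ of Lemma 2.1(iii). This leaves $V_1$ unchanged. It changes the other long-run costs by at most $\varpi(\sqrt d/N)$, and the occupation measures by at most $\sqrt d/N$. For large $N$, the new vector $\boldsymbol\alpha$ therefore satisfies
$$J_1(\boldsymbol\alpha)=\limsup_T\frac{V_1(T;\boldsymbol\alpha)}T\in[v-\eta,v+\eta],\qquad J_j(\boldsymbol\alpha)\le c+2\eta\quad(j\ge2).$$
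It also satisfies $\limsup_T\mathrm D(\Pi_T(\boldsymbol\alpha),\Pi)\le2\eta$. Proposition 3.1 applies with $\epsilon=3\eta$. Letting $\eta$ decrease slowly with $N$ proves (ii).

**Third step.** If $c<v$ and $3\eta\le v-c$ in the second step, then Proposition 3.1 applies with $\epsilon=0$. It yields an exact Nash equilibrium in which all players have the same cost. Under the hypothesis of (iii), the convexity in Lemma 4.1 shows that every sustainable triple is a limit of triples with $c<v$. A diagonal argument completes the proof. ∎

*Proof of Theorem 5.2.* (i) Consider horizons $T$ such that
$$\frac1{NT}\sum_iV_i(T;\boldsymbol\alpha^N)\ge\lambda_N-\epsilon_N-\frac1N,\qquad\bar C(T;\boldsymbol\alpha^N)\le\lambda_N+\frac1N. \tag{5.4}$$
For a uniform equilibrium, all large $T$ have this property. For a symmetric equilibrium, $V_i(T;\boldsymbol\alpha^N)$ does not depend on $i$. So by (3.2), there are arbitrarily large $T$ with this property.

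Let $T_N\ge N$ be any horizons satisfying (5.4). Apply Lemma 5.1, this time with $B^0$ independent of $W^1,\dots,W^N$. The resulting strategies are anonymous. By (3.1), Lemma 2.1(i) and Lemma 5.2,
$$\lambda_N-o(1)\le v^N(T_N)\le c^N(T_N)\le\lambda_N+o(1).$$
By Lemma 4.1, every limit point of $(\lambda_N,\Pi_{T_N}(\boldsymbol\alpha^N))$ lies in $\mathcal E$. Since the horizons were arbitrary subject to (5.4), both assertions follow.

(ii) Apply Lemma 5.3(ii) to a mean field equilibrium with $c=v=\lambda$. The resulting vector is a uniform $2\eta$-Nash equilibrium, and all its costs lie in $[\lambda-\eta,\lambda+\eta]$. Let $\eta$ decrease slowly with $N$. ∎

## Appendix

### A Proof of Lemma 2.3

First let $M=0$, and fix a realization of $b$. Equation (2.5) is then the forward equation of a diffusion with bounded smooth drift. Its solutions are given by the transition kernels of that diffusion.

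Let $R$ bound $|b|$, and let $P_x$ be the transition law from $x$ over one unit of time. Girsanov's theorem and the Cauchy–Schwarz inequality give
$$P_x(A)\ge e^{-R^2}(\min p_1)^2|A|^2$$
for every Borel set $A$, where $|A|$ is its Lebesgue measure. One of $A$ and $A^c$ has measure at least $\frac12$. Hence $P_x(A)-P_y(A)\le1-\kappa$ for all $x,y,A$, with $\kappa=\frac14e^{-R^2}(\min p_1)^2$. Total variation distances therefore contract by the factor $1-\kappa$ per unit of time. This proves the last assertion.

Now fix an integer $\ell$ and $t\ge\ell$. Let $m'$ be the solution with $M=0$ that starts from $\rho_{t-\ell}$ at time $t-\ell$. By the above, $\|m'_t-m_t\|_*\le C_d(1-\kappa)^\ell$.

Set $e=\rho-m'$. Apply Itô's formula to each Fourier coefficient of $e$ and sum. The sums converge because $e$ and $be$ are bounded measures. Up to a martingale, we obtain
$$d\|e\|_*^2\le\Big(-\|\nabla e\|_*^2+2\|\nabla e\|_*\|be\|_*+\theta\Big)ds\le\big(C_d\Lambda^2\|e\|_*^2+\theta\big)ds.$$
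Here we used that multiplication by a $C^{d+2}$ function is bounded on $H^{-(d+2)}$. Gronwall's lemma gives $\mathbf E\|e_t\|_*^2\le\theta\ell\exp(C_d\Lambda^2\ell)$. Choose $t_0=\ell$ large, and then $\theta$ small. ∎

### B A linear-quadratic example

Let the states be real, with
$$dX^i_t=(\alpha^i_t-X^i_t)\,dt+dW^i_t,\qquad X^i_0=0.$$
Take the running cost $\frac12a^2+x\int y\,m(dy)$ and the criterion (1.1). Controls are admissible if $\sup_t\mathbf E\int_t^{t+1}|\alpha_s|^2ds<\infty$. The dynamics are dissipative. The cost is both displacement monotone and monotone in the sense of Lasry and Lions. The zero control is a mean field equilibrium, with cost $0$.

Let $dZ^i=-Z^i\,dt+dW^i$ with $Z^i_0=0$. Set $T_0=0$ and $T_k=k!$ for $k\ge1$. For $N\ge3$, put
$$\delta=\tfrac14,\qquad p=\sqrt{1+2/N}-1,\qquad q=\frac1{2+p},\qquad\varrho=\delta q^2\Big(1-\frac1N\Big).$$
On $[T_{k-1},T_k)$, let $i\equiv k$ modulo $N$ and $y=\frac1N\sum_{j\ne i}X^j$. The players use
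$$\alpha^j=\delta Z^i\quad(j\ne i),\qquad\alpha^i=-P,\qquad P=pX^i+qy+\varrho Z^i. \tag{B.1}$$

**Proposition B.1.** *For all large $N$, the control processes (B.1) form an open-loop Nash equilibrium. All players have the same cost, which tends to $59/1024$. For any controls $\hat\alpha^j$ that are independent of the other players' noises,*
$$\liminf_{T\to\infty}\frac1T\sum_{j=1}^N\mathbf E\int_0^T|\alpha^j_t-\hat\alpha^j_t|^2dt\ge\frac{N-1}{32}.$$

*Proof.* Since $p+q<1$, all second moments are bounded uniformly in time. Within a turn, the system is linear, triangular and stable. So the expected running costs converge exponentially fast to stationary values, $v_N$ for player $i$ and $c_N$ for the others.

The choice of $p,q,\varrho$ gives, up to a martingale,
$$dP=\Big(P-\tfrac2NX^i-y\Big)dt. \tag{B.2}$$

**The stationary costs.** As $N\to\infty$, the stationary covariances converge to those of the system
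$$y=\delta H,\qquad\dot H=Z^i-H,\qquad X^j=Z^j+\delta H,\qquad P=\tfrac\delta4(2H+Z^i).$$
In this system $\mathbf E(Z^i)^2=\frac12$ and $\mathbf E[Z^iH]=\mathbf EH^2=\frac14$. Therefore $c_N\to\delta^2/2=32/1024$.

Write $X^i=Z^i+D$, so that $\dot D=-P-D$. Stationarity of $\mathbf E[PD]$ and the limit of (B.2) give $\mathbf E[Dy]=-\mathbf EP^2$. Hence
$$v_N\to\mathbf E[Z^iy]-\tfrac12\mathbf EP^2=\frac\delta4-\frac{5\delta^2}{64}=\frac{59}{1024}.$$
For large $N$ we thus have $c_N<v_N$, and every player has long-run cost $v_N$.

**Deviations.** Let player $i$ use an admissible control $\beta$, and let $\Delta$ be the resulting change in his state. Then $\dot\Delta=\beta-\alpha^i-\Delta$, and $\mathbf E\Delta^2$ is bounded. During his own turn, convexity shows that his running cost increases by at least
$$\alpha^i(\beta-\alpha^i)+\Big(\tfrac2NX^i+y\Big)\Delta.$$
By (B.2), this is minus the drift of $P\Delta$. So his total expected gain during the turn is bounded uniformly in $k$. His total cost before the turn is $O(T_{k-1})=o(T_k)$ in absolute value. Consequently his long-run cost is at least $v_N$.

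Finally, during the turn of player $i$, the control $\hat\alpha^j$ with $j\ne i$ is independent of the centered variable $Z^i$. Thus $\mathbf E|\alpha^j_t-\hat\alpha^j_t|^2\ge\delta^2\mathbf E(Z^i_t)^2$, which tends to $1/32$. ∎

Theorem 1.3 of Tangpi and Zhang (2026) asserts a bound independent of $N$ for the lower limit in Proposition B.1, with $\hat\alpha^j$ the copies of their canonical mean field control. In view of Theorem 5.2, symmetry or uniformity is a natural additional hypothesis for such a bound.

## References

L. Ambrosio, N. Gigli and G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures*. Birkhäuser, 2nd edition, 2008.

A. Arapostathis, A. Biswas and J. Carroll. On solutions of mean field games with ergodic cost. *J. Math. Pures Appl.*, 107:205–251, 2017.

M. Bardi and F. S. Priuli. Linear-quadratic $N$-person and mean-field games with ergodic cost. *SIAM J. Control Optim.*, 52:3022–3052, 2014.

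P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions. *The Master Equation and the Convergence Problem in Mean Field Games*. Princeton University Press, 2019.

P. Cardaliaguet and C. Rainer. An example of multiple mean field limits in ergodic differential games. *NoDEA Nonlinear Differential Equations Appl.*, 27, 2020.

E. Feleqi. The derivation of ergodic mean field game equations for several populations of players. *Dyn. Games Appl.*, 3:523–536, 2013.

M. Fischer. On the connection between symmetric $N$-player games and mean field games. *Ann. Appl. Probab.*, 27:757–810, 2017.

M. Huang, R. P. Malhamé and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean–Vlasov systems and the Nash certainty equivalence principle. *Commun. Inf. Syst.*, 6:221–252, 2006.

D. Lacker. A general characterization of the mean field limit for stochastic differential games. *Probab. Theory Related Fields*, 165:581–648, 2016.

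D. Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. *Ann. Appl. Probab.*, 30:1693–1761, 2020.

J.-M. Lasry and P.-L. Lions. Jeux à champ moyen. I. Le cas stationnaire. *C. R. Math. Acad. Sci. Paris*, 343:619–625, 2006.

J.-M. Lasry and P.-L. Lions. Mean field games. *Jpn. J. Math.*, 2:229–260, 2007.

S. Sorin. Repeated games with complete information. In *Handbook of Game Theory with Economic Applications*, volume 1. North-Holland, 1992.

L. Tangpi and K. Zhang. The convergence problem for ergodic mean field games. Preprint, arXiv:2612.23040, 2026.
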